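\documentclass[12pt,a4paper]{amsart}
\usepackage[textwidth=148mm,textheight=220mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ro}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of a Benedicks-type uncertainty principle]
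{A short proof of the Benedicks-type uncertainty principle for
metaplectic time-frequency representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"ochenig and Shafkulovska determined the metaplectic Wigner
distributions that can be non-zero and supported on a set of finite
measure. We give a short proof of their theorem. The product of such a
distribution with a reflected copy of itself is an eigenfunction of one
explicit metaplectic operator. The theorem follows from this symmetry,
the Cauchy--Schwarz inequality, and the connectedness of Euclidean
space. Neither Benedicks's theorem nor its version for the short-time
Fourier transform is used. We also derive the quadratic
characterization, which contains Benedicks's theorem and is the only
place where we invoke it.

\medskip
\noindent\textbf{Keywords.} Uncertainty principle, metaplectic Wigner
distribution, support of finite measure, metaplectic operator
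\end{abstract}

\maketitle

\section{Introduction}

Qualitative uncertainty principles restrict the sets on which a function
and its Fourier transform
$\hat f(\omega)=\int f(t)e^{-2\pi i t\cdot\omega}\,dt$ can live. Write
$\supp f=\{f\neq0\}$, a set defined up to measure zero, and let $|E|$
denote Lebesgue measure. The most elementary restriction is
\begin{equation}\label{eq:weak}
 |\supp f|\,|\supp\hat f|\geq1,\qquad 0\neq f\in L^2(\R^d),
\end{equation}
whose proof takes one line \cite{MS,DS}. A much deeper theorem of
Benedicks \cite{Ben} and Amrein and Berthier \cite{AB} says that the
product in \eqref{eq:weak} is always infinite. Its time-frequency
counterpart states that the short-time Fourier transform
\[
 V_gf(x,\omega)=\int_{\R^d}f(t)\overline{g(t-x)}
 e^{-2\pi i\omega\cdot t}\,dt
\]
of two non-zero functions has a support of infinite measure
\cite{Jam,Jan,Wil}.

The transform $V_gf$ belongs to the family of metaplectic Wigner
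distributions of Cordero and Rodino \cite{CR},
\[
 \W_\A(f,g)=\mu(\A)(f\otimes\bar g),\qquad f,g\in L^2(\R^d),
\]
where $\mu(\A)$ is the metaplectic operator of a symplectic matrix
$\A\in\Sp(4d,\R)$. So does $f\otimes\bar g$ itself, which may well have
compact support. Gr\"ochenig and Shafkulovska found the dividing line
between these two examples. Their criterion refers to the unitary matrix
$U$ in the pre-Iwasawa decomposition of $\A$, which is recalled in
Section~\ref{sec:prelim}. The term \emph{block-diagonal} always refers
to blocks of size $d\times d$.

\begin{theorem}[{\cite[Thm.~5.4]{GS}}]\label{thm:main}
Let $\A=\V_Q\D_L\Ro_U$ be a pre-Iwasawa decomposition of
$\A\in\Sp(4d,\R)$.
\begin{enumerate}[(i)]
\item Suppose that $U^tU$ is not block-diagonal. If $f,g\in L^2(\R^d)$
and $|\supp\W_\A(f,g)|<\infty$, then $f=0$ or $g=0$.
\item Suppose that $U^tU$ is block-diagonal. Then $\W_\A(f,g)$ vanishes
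outside a compact set for some non-zero $f,g\in L^2(\R^d)$.
\end{enumerate}
\end{theorem}

The proof in \cite{GS} is a reduction to the short-time Fourier
transform. A factorization theorem for unitary matrices and a generic
fractional Fourier transform lead to a free symplectic matrix. A further
singular value decomposition turns $\W_\A$ into a partial short-time
Fourier transform, to whose sections the theorem of \cite{Jam,Jan,Wil}
is applied. The resulting condition is finally translated back to
$U^tU$. The later papers \cite{GS2,GNS} build on the same reduction.

Our purpose is to show that Theorem~\ref{thm:main} already follows from
the elementary bound \eqref{eq:weak}. No normal form for $\W_\A$ is
needed, and the theorem for $V_gf$ comes out as a special case. The
proof has two ingredients.

\smallskip
(i) \emph{A symmetry.} Put $H=U\diag(I_d,-I_d)U^*$. This matrix is real
exactly when $U^tU$ is block-diagonal. If $F=\W_{\Ro_U}(f,g)$, then for
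almost every $x$ the function
\[
 y\longmapsto F\Big(\frac{x+y}{\sqrt2}\Big)F\Big(\frac{x-y}{\sqrt2}\Big)
\]
is fixed by $\mu(\Ro_H)$ up to a phase.

\smallskip
(ii) \emph{A connectedness argument.} Suppose that $\im H$ is
invertible, and let $m(x)$ be the measure of the support of this
function. By \eqref{eq:weak}, either $m(x)=0$ or
$m(x)^2\geq|\det\im H|$. But if $E=\supp F$ has finite measure, then $m$
is a rescaling of $\one_E*\one_E$, so it is continuous and tends to zero
at infinity. It cannot cross the gap, and so it vanishes identically. If
$\im H$ is singular but not zero, the same argument runs in the
directions of its range.

\smallskip
Both ingredients have precedents. For the ambiguity function, (i) is the
Fourier invariance of a product of two ambiguity functions, the device
by which Jaming \cite{Jam} and Janssen \cite{Jan} reduced the problem to
Benedicks's theorem; see also \cite{GZ}. We obtain it for every $U$ by
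rotating a tensor square, as in Lieb's work on Gaussian kernels
\cite{Lieb}, and exchanging the two copies of one factor, as in the
product test of quantum information \cite{HM}. The continuity of the
overlap of two translated sets is used in \cite{AB,Wil} as part of a
dimension count. Degenerate variables are frozen in \cite{GS} and in
\cite{CGP} as well. What appears to be new is the identity (i) for
general $U$, and the observation that continuity then makes Benedicks's
theorem unnecessary.

Section~\ref{sec:prelim} collects standard facts on metaplectic
operators and two short lemmas. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:main}. The remaining sections are complements:
Section~\ref{sec:quad} treats $\W_\A(f,f)$, and Section~\ref{sec:ex}
reads off the criterion from the blocks of $\A$ and applies it to
examples.

\section{Symplectic matrices and metaplectic operators}\label{sec:prelim}

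\subsection{The symplectic group}
A real $2n\times2n$ matrix $\A$ belongs to $\Sp(2n,\R)$ if
$\A^t\J\A=\J$, where
$\J=\begin{psmallmatrix}0&I\\-I&0\end{psmallmatrix}$. In the notation of
\cite{GS}, let
\[
 \V_Q=\begin{pmatrix}I&0\\Q&I\end{pmatrix},\qquad
 \D_L=\begin{pmatrix}L&0\\0&L^{-t}\end{pmatrix},\qquad
 \Ro_U=\begin{pmatrix}\re U&\im U\\-\im U&\re U\end{pmatrix}
\]
for real symmetric $Q$, $L\in\mathrm{GL}(n,\R)$, and
$U\in\mathrm U(n,\C)$. These matrices are symplectic, and
$\Ro_U\Ro_V=\Ro_{UV}$. A \emph{pre-Iwasawa decomposition} is a
factorization $\A=\V_Q\D_L\Ro_U$; every symplectic matrix has one
\cite[Sec.~2.2.2]{dG}.

\subsection{Metaplectic operators}
Let
$\rho(x,\omega)u(t)=e^{-\pi ix\cdot\omega}e^{2\pi i\omega\cdot t}u(t-x)$.
By the Stone--von Neumann theorem, for each $\A\in\Sp(2n,\R)$ there is a
unitary operator $\mu(\A)$ on $L^2(\R^n)$ with
\begin{equation}\label{eq:svn}
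 \mu(\A)\rho(\lambda)\mu(\A)^{-1}=\rho(\A\lambda),\qquad
 \lambda\in\R^{2n},
\end{equation}
and it is unique up to a constant of modulus one \cite[Ch.~4]{Fol}. We
write $\doteq$ for equality up to such a constant. Then
$\mu(\A_1\A_2)\doteq\mu(\A_1)\mu(\A_2)$, and
\begin{equation}\label{eq:gen}
\begin{gathered}
 \mu(\J)u\doteq\hat u,\qquad
 \mu(\V_Q)u(t)\doteq e^{\pi it\cdot Qt}u(t),\\
 \mu(\D_L)u\doteq|\det L|^{-1/2}\,u\circ L^{-1}.
\end{gathered}
\end{equation}
We abbreviate $\mu_U=\mu(\Ro_U)$. For unitary $U,V$ and real orthogonal
$W$, uniqueness in \eqref{eq:svn} gives the rules
\begin{equation}\label{eq:rules}
 \mu_{UV}\doteq\mu_U\mu_V,\qquad
 \mu_{\diag(U,V)}\doteq\mu_U\otimes\mu_V,\qquad
 \mu_Wu\doteq u\circ W^t,
\end{equation}
which we use freely.

\subsection{Two elementary lemmas}
Let $V=A+iB$ be unitary with invertible imaginary part $B$. Multiplying
out shows that $\Ro_V=\V_{AB^{-1}}\D_B\J\V_{B^{-1}A}$, which gives the
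familiar formula
\begin{equation}\label{eq:free}
 |\mu_Vu(\omega)|=|\det B|^{-1/2}\,|\hat v(B^{-1}\omega)|,\qquad
 v(t)=e^{\pi it\cdot B^{-1}At}u(t).
\end{equation}
The bound \eqref{eq:weak} therefore takes the following form.

\begin{lemma}\label{lem:weak}
Let $V\in\mathrm U(k,\C)$ have invertible imaginary part $B$. Then every
non-zero $u\in L^2(\R^k)$ satisfies
$|\supp u|\,|\supp\mu_Vu|\geq|\det B|$.
\end{lemma}

\begin{proof}
Both measures are positive, so we may assume that both are finite. By
\eqref{eq:free} and the Cauchy--Schwarz inequality,
\[
 \|u\|_2^2=\|\mu_Vu\|_2^2
 \leq\frac{|\supp\mu_Vu|}{|\det B|}\,\|u\|_1^2
 \leq\frac{|\supp\mu_Vu|\,|\supp u|}{|\det B|}\,\|u\|_2^2.\qedhere
\]
\end{proof}

A singular imaginary part only adds parameters. Here and below,
variables in $\R^{n-k}$ are to be omitted if $k=n$.

\begin{lemma}\label{lem:split}
Let $V\in\mathrm U(n,\C)$ and $\im V=\diag(B,0)$ with
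$B\in\mathrm{GL}(k,\R)$. Then $V=\diag(V_1,V_2)$, where $V_1$ is unitary
with $\im V_1=B$ and $V_2$ is real orthogonal. Consequently, for
$u\in L^2(\R^n)$,
\[
 (\mu_Vu)(\,\cdot\,,V_2y_2)\doteq\mu_{V_1}\big[u(\,\cdot\,,y_2)\big]
 \qquad\text{for a.e. }y_2\in\R^{n-k}.
\]
\end{lemma}

\begin{proof}
Partition $\re V=(A_{ij})$ in the same way as $\im V$. Since
$V^*V=VV^*=I$, the matrices $(\im V)^t\re V$ and $\re V(\im V)^t$ are
symmetric. Their off-diagonal blocks give $B^tA_{12}=0$ and
$A_{21}B^t=0$, so $A_{12}$ and $A_{21}$ vanish. The formula now follows
from \eqref{eq:rules}.
\end{proof}

\section{The sesquilinear uncertainty principle}\label{sec:main}

Let $\A=\V_Q\D_L\Ro_U\in\Sp(4d,\R)$ and $f,g\in L^2(\R^d)$. We set
\[
 F=\mu_U(f\otimes\bar g),\qquad \Sigma=\diag(I_d,-I_d),\qquad
 H=U\Sigma U^*.
\]
By \eqref{eq:gen} we have $\supp\W_\A(f,g)=L(\supp F)$, so it suffices
to study $F$. The matrix $H$ is unitary and Hermitian, and
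$U^t(H-\bar H)U=U^tU\Sigma-\Sigma U^tU$. Hence
\begin{equation}\label{eq:real}
 U^tU\text{ is block-diagonal}\quad\Longleftrightarrow\quad \im H=0.
\end{equation}
For $h\in L^2(\R^{2d})$ define
\[
 h^\sharp(x,y)=h\Big(\frac{x+y}{\sqrt2}\Big)\,
 h\Big(\frac{x-y}{\sqrt2}\Big),\qquad x,y\in\R^{2d}.
\]

\begin{lemma}\label{lem:sym}
For almost every $x\in\R^{2d}$, the function $F^\sharp(x,\cdot)$ belongs
to $L^2(\R^{2d})$ and satisfies
$\mu_H\big[F^\sharp(x,\cdot)\big]\doteq F^\sharp(x,\cdot)$.
\end{lemma}

\begin{proof}
For every $h$ we have $h^\sharp\doteq\mu_O(h\otimes h)\in L^2(\R^{4d})$,
with the orthogonal matrix
$O=\frac1{\sqrt2}\begin{psmallmatrix}I&I\\I&-I\end{psmallmatrix}$. Take
$h=f\otimes\bar g$. Since $O$ commutes with $\diag(U,U)$, we get
$F^\sharp\doteq(\mu_U\otimes\mu_U)h^\sharp$. Replacing $y$ by $\Sigma y$
in $h^\sharp(x,y)$ merely exchanges the two factors $\bar g$, so
$(\id\otimes\mu_\Sigma)h^\sharp\doteq h^\sharp$. As $HU=U\Sigma$,
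\[
 (\id\otimes\mu_H)F^\sharp
 \doteq(\mu_U\otimes\mu_U)(\id\otimes\mu_\Sigma)h^\sharp
 \doteq F^\sharp.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) By \eqref{eq:real}, the skew-symmetric matrix $\im H$ is not zero.
It maps the orthogonal complement of its kernel bijectively onto itself.
Replacing $U$ by $WU$ with $W$ real orthogonal changes $F$ to
$F\circ W^t$ and $H$ to $WHW^t$. We may therefore assume that
$\im H=\diag(B,0)$ with $B\in\mathrm{GL}(k,\R)$ and $k\geq1$. Then
$H=\diag(H_1,H_2)$ as in Lemma~\ref{lem:split}. We write $x=(x_1,x_2)$
and $y=(y_1,y_2)$ in $\R^k\times\R^{2d-k}$.

Fix a Borel representative of $F$, suppose that $E=\{F\neq0\}$ has
finite measure, and consider the Borel function
\[
 m(x,y_2)=\big|\{y_1\in\R^k:F^\sharp(x,y_1,y_2)\neq0\}\big|.
\]

\emph{Step 1: a gap.} By Lemmas~\ref{lem:sym} and~\ref{lem:split}, the
operator $\mu_{H_1}$ maps $F^\sharp(x,\cdot,y_2)$ to
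$F^\sharp(x,\cdot,H_2y_2)$, up to a phase, for almost all $x$ and $y_2$.
Thus Lemma~\ref{lem:weak} shows that, for almost every $(x,y_2)$,
\begin{equation}\label{eq:gap}
 m(x,y_2)>0\quad\Longrightarrow\quad
 m(x,y_2)\,m(x,H_2y_2)\geq|\det B|.
\end{equation}

\emph{Step 2: continuity.} In terms of the sections
$E_a=\{t\in\R^k:(t,a)\in E\}$, the substitution $t=(x_1+y_1)/\sqrt2$
gives
\[
 m(x,y_2)=2^{k/2}\,(\one_{E_a}*\one_{E_b})(\sqrt2\,x_1),\qquad
 a=\frac{x_2+y_2}{\sqrt2},\quad b=\frac{x_2-y_2}{\sqrt2}.
\]
Almost every section has finite measure, and the convolution of two
$L^2$-functions is continuous and vanishes at infinity. Hence, for
almost every $(x_2,y_2)$, both
\[
 \varphi(x_1)=m(x_1,x_2,y_2)\qquad\text{and}\qquad
 \psi(x_1)=m(x_1,x_2,H_2y_2)
\]
belong to $C_0(\R^k)$, and by Fubini's theorem \eqref{eq:gap} holds for
almost every $x_1$.

\emph{Step 3: connectedness.} Fix such a pair $(x_2,y_2)$. The set where
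$\varphi>0$ and $\varphi\psi<|\det B|$ is open and has measure zero, so
it is empty. Therefore
\[
 \{\varphi>0\}=\{\varphi\psi\geq|\det B|\}.
\]
The left-hand side is open and the right-hand side is compact. Since
$k\geq1$, both are empty. Thus $m=0$ almost everywhere, so $F^\sharp=0$
almost everywhere, and $\|f\|_2^2\|g\|_2^2=\|F^\sharp\|_2=0$.

\smallskip
(ii) Now $H$ is real and symmetric, and it has the same eigenvalues as
$\Sigma$. So $H=W\Sigma W^t$ with $W$ real orthogonal. Then $W^tU$
commutes with $\Sigma$, that is, $U=W\diag(U_1,U_2)$ with
$U_1,U_2\in\mathrm U(d,\C)$. Consequently
\begin{equation}\label{eq:product}
 F\circ W\doteq\mu_{U_1}f\otimes\mu_{U_2}\bar g.
\end{equation}
Choose $f=\mu_{U_1}^{-1}\one_{[0,1]^d}$ and
$\bar g=\mu_{U_2}^{-1}\one_{[0,1]^d}$.
\end{proof}

\section{The quadratic uncertainty principle}\label{sec:quad}

On the diagonal $f=g$ there are further uncertainty principles. One of
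them, for the Rihaczek distribution
$e^{-2\pi ix\cdot\omega}f(x)\overline{\hat f(\omega)}$, is Benedicks's
theorem itself \cite{Ben,AB}: \emph{if $v\in L^2(\R^k)$ and both
$\supp v$ and $\supp\hat v$ have finite measure, then $v=0$.} We use
this theorem in the present section, and follow the reduction of
\cite[Sec.~6]{GS} with Lemma~\ref{lem:split} in place of fractional
Fourier transforms.

\begin{theorem}[{\cite[Thm.~6.3]{GS}}]\label{thm:quad}
Let $\A=\V_Q\D_L\Ro_U\in\Sp(4d,\R)$. If
$U^tU=\diag(\Delta,\bar\Delta)$ for some $\Delta\in\mathrm U(d,\C)$,
then $\W_\A(f,f)$ vanishes outside a compact set for some non-zero
$f\in L^2(\R^d)$. Otherwise $|\supp\W_\A(f,f)|=\infty$ for every
non-zero $f\in L^2(\R^d)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} we may assume that $U^tU$ is block-diagonal,
so that $U=W\diag(U_1,U_2)$ as above. Complex conjugation of
\eqref{eq:svn} shows that
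$\mu_{U_2}\bar f\doteq\overline{\mu_{\bar U_2}f}$. With $u=\mu_{U_1}f$
and $V=\bar U_2U_1^*$, formula \eqref{eq:product} for $g=f$ becomes
\[
 |F\circ W|=|u|\otimes|\mu_Vu|.
\]
Moreover, $U^tU=\diag(U_1^tU_1,U_2^tU_2)$ and
$U_2^*(V-\bar V)U_1=\overline{U_2^tU_2}-U_1^tU_1$. So $U^tU$ has the
form $\diag(\Delta,\bar\Delta)$ exactly when $V$ is real. In that case
take $u=\one_{[0,1]^d}$.

Suppose that $V$ is not real, $u\neq0$, and $|\supp F|<\infty$. Then $u$
and $\mu_Vu$ both have supports of finite measure. Choose real
orthogonal $W_1,W_2$ such that $W_1(\im V)W_2^t=\diag(B,0)$ with $B$
invertible, and replace $V$ by $W_1VW_2^t$ and $u$ by $\mu_{W_2}u$. By
Lemma~\ref{lem:split} and Fubini's theorem, $u(\cdot,y_2)$ and
$\mu_{V_1}[u(\cdot,y_2)]$ have supports of finite measure for almost
every $y_2$. Now \eqref{eq:free} and Benedicks's theorem give
$u(\cdot,y_2)=0$ for these $y_2$, a contradiction.
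\end{proof}

\section{Examples}\label{sec:ex}

The condition \eqref{eq:real} can be tested without decomposing $\A$,
and it has a geometric interpretation, as asked for in \cite{GS}. Let
$X_+$ and $X_-$ be the eigenspaces of the involution $\D_\Sigma$ on
$\R^{4d}$. They are the phase spaces of the two factors of
$f\otimes\bar g$.

\begin{proposition}\label{prop:crit}
Let $\A=\begin{psmallmatrix}A&B\\C&D\end{psmallmatrix}
=\V_Q\D_L\Ro_U\in\Sp(4d,\R)$. The following are equivalent.
\begin{enumerate}[(i)]
\item $U^tU$ is block-diagonal.
\item $A\Sigma B^t$ is symmetric.
\item The Lagrangian subspace $\Lambda=\A^{-1}(\{0\}\times\R^{2d})$
splits as $(\Lambda\cap X_+)\oplus(\Lambda\cap X_-)$.
\end{enumerate}
If $B$ is invertible, they hold if and only if $P=B^{-1}A$ is
block-diagonal.
\end{proposition}

\begin{proof}
Put $K=B\Sigma A^t-A\Sigma B^t$, so that (ii) means $K=0$. From
$A+iB=LU$ we get $K=L(\im H)L^t$, and \eqref{eq:real} gives the
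equivalence with (i). Since
$\A^{-1}=\begin{psmallmatrix}D^t&-B^t\\-C^t&A^t\end{psmallmatrix}$, the
matrix $K$ is also the upper right block of $\A\D_\Sigma\A^{-1}$. It
vanishes exactly when $\Lambda$ is invariant under $\D_\Sigma$, which is
(iii). If $B$ is invertible, then $P$ is symmetric and
$K=B(\Sigma P-P\Sigma)B^t$.
\end{proof}

The last assertion recovers the theorem for free symplectic matrices
\cite[Thm.~1.1]{GS}. For the two standard examples we take the blocks
from \cite[Sec.~7]{GS}. The short-time Fourier transform has
\[
 A=\begin{pmatrix}I&-I\\0&0\end{pmatrix},\qquad
 B=\begin{pmatrix}0&0\\I&I\end{pmatrix},\qquad
 A\Sigma B^t=\begin{pmatrix}0&2I\\0&0\end{pmatrix}.
\]
The product is not symmetric, so Section~\ref{sec:main} contains a proof
of the theorem of Jaming, Janssen, and Wilczok. The $\tau$-Wigner
distribution
\[
 \W_\tau(f,g)(x,\omega)=\int_{\R^d}f(x+\tau t)
 \overline{g(x-(1-\tau)t)}e^{-2\pi i\omega\cdot t}\,dt
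\]
has
\[
 A=\begin{pmatrix}(1-\tau)I&\tau I\\0&0\end{pmatrix},\qquad
 B=\begin{pmatrix}0&0\\\tau I&-(1-\tau)I\end{pmatrix},
\]
and hence
$A\Sigma B^t=2\tau(1-\tau)\begin{psmallmatrix}0&I\\0&0\end{psmallmatrix}$.
It obeys the sesquilinear uncertainty principle exactly when
$\tau\notin\{0,1\}$.

\begin{thebibliography}{99}

\bibitem{AB}
{\sc Amrein, W.~O., and Berthier, A.~M.}
On support properties of $L^p$-functions and their Fourier transforms.
{\em J. Funct. Anal. 24} (1977), 258--267.

\bibitem{Ben}
{\sc Benedicks, M.}
On Fourier transforms of functions supported on sets of finite Lebesgue
measure. {\em J. Math. Anal. Appl. 106} (1985), 180--183.

\bibitem{CGP}
{\sc Cordero, E., Giacchi, G., and Pucci, E.}
Anisotropic uncertainty principles for metaplectic operators.
arXiv:2601.16279 (2026).

\bibitem{CR}
{\sc Cordero, E., and Rodino, L.}
Wigner analysis of operators. Part I: Pseudodifferential operators and
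wave fronts. {\em Appl. Comput. Harmon. Anal. 58} (2022), 85--123.

\bibitem{dG}
{\sc de Gosson, M.}
{\em Symplectic Geometry and Quantum Mechanics}.
Birkh\"auser, Basel, 2006.

\bibitem{DS}
{\sc Donoho, D.~L., and Stark, P.~B.}
Uncertainty principles and signal recovery.
{\em SIAM J. Appl. Math. 49} (1989), 906--931.

\bibitem{Fol}
{\sc Folland, G.~B.}
{\em Harmonic Analysis in Phase Space}.
Princeton University Press, 1989.

\bibitem{GNS}
{\sc Gr\"ochenig, K., Nicola, F., and Shafkulovska, I.}
Extremal time-frequency representations for Lieb's uncertainty
principle. arXiv:2612.16844 (2026).

\bibitem{GS}
{\sc Gr\"ochenig, K., and Shafkulovska, I.}
Benedicks-type uncertainty principle for metaplectic time-frequency
representations. arXiv:2405.12112 (2024). Numbering refers to the arXiv
version.

\bibitem{GS2}
{\sc Gr\"ochenig, K., and Shafkulovska, I.}
More uncertainty principles for metaplectic time-frequency
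representations. arXiv:2503.13324 (2025).

\bibitem{GZ}
{\sc Gr\"ochenig, K., and Zimmermann, G.}
Hardy's theorem and the short-time Fourier transform of Schwartz
functions. {\em J. London Math. Soc. (2) 63} (2001), 205--214.

\bibitem{HM}
{\sc Harrow, A.~W., and Montanaro, A.}
Testing product states, quantum Merlin--Arthur games and tensor
optimization. {\em J. ACM 60} (2013), Art.~3.

\bibitem{Jam}
{\sc Jaming, P.}
Principe d'incertitude qualitatif et reconstruction de phase pour la
transform\'ee de Wigner.
{\em C. R. Acad. Sci. Paris S\'er. I Math. 327} (1998), 249--254.

\bibitem{Jan}
{\sc Janssen, A.~J.~E.~M.}
Proof of a conjecture on the supports of Wigner distributions.
{\em J. Fourier Anal. Appl. 4} (1998), 723--726.

\bibitem{Lieb}
{\sc Lieb, E.~H.}
Gaussian kernels have only Gaussian maximizers.
{\em Invent. Math. 102} (1990), 179--208.

\bibitem{MS}
{\sc Matolcsi, T., and Sz\H{u}cs, J.}
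Intersection des mesures spectrales conjugu\'ees.
{\em C. R. Acad. Sci. Paris S\'er. A 277} (1973), 841--843.

\bibitem{Wil}
{\sc Wilczok, E.}
New uncertainty principles for the continuous Gabor transform and the
continuous wavelet transform. {\em Doc. Math. 5} (2000), 201--226.

\end{thebibliography}
\end{document}
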